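\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Caff}{C_{\mathrm{aff}}}
\newcommand{\Iu}{I_{\mathrm{u}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Yb}{\bar Y}

\begin{document}

\title{Linear Codes Do Not Achieve the Capacity of the Binary Deletion Channel at Small Deletion Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known rates on the binary deletion channel come from random codes with shaped run lengths, whereas many practical codes are linear or affine. The receiver does not know the input position of a received bit, so sparse parity checks can imitate a shaped source, and the classical converse for linear codes on memoryless channels does not apply. We determine how far this imitation goes when the deletion probability $d$ is small. First, the capacity of linear codes exceeds the uniform-input information rate by exactly the order $d^3$; repeating a fraction of order $d^2$ of the bits attains this order. Second, affine codes, which include marker and coset codes, gain at most $d^3$ times a power of $\ln(1/d)$. Third, a Markov source gains order $d^2$. Consequently, for every sufficiently small $d>0$, affine codes fall short of capacity by more than $d^2$ bits per channel use, under any decoder. The converse shows that parity checks of density $\rho$ can be detected from a coarse record of the drift, and that they cost order $\rho^2/d$ of output entropy.
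\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{T}{he} binary deletion channel removes each transmitted bit independently with probability $d$ and delivers the remaining bits in order, with no indication of their original positions. Dobrushin~\cite{Dobrushin} showed that its capacity is
\begin{equation}
\label{eq:cap}
C(d)=\lim_{n\to\infty}\frac1n\max_{P_{X^n}}\I(X^n;Y).
\end{equation}
No formula for this limit is known; see the surveys~\cite{Mitzenmacher,CR}.

Progress on lower bounds has come from shaping the input. Markov and independent-run sources were analyzed in~\cite{DG,DM,VTR,RC}, and Khodaiemehr, Feng, and Duman~\cite{KFD} recently optimized the run-length law freely inside two of these bounds. Papailiopoulos~\cite{Papailiopoulos} enclosed $C(d)$ to within $0.0095$ bits for all $d$, and further high-deletion bounds appear in~\cite{Soysal,AD}. For small $d$, the leading behavior was found in~\cite{KMS,KM}. Kanoria and Montanari~\cite{KM} computed $C(d)$ up to $O(d^{3-\epsilon})$ and showed that shaping improves on the uniform-input rate $\Iu(d)$ at order $d^2$.

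Code design has largely followed another route. Gallager~\cite{Gallager} added a pseudorandom sequence to a convolutional code, and marker codes insert fixed patterns into the words of a linear code~\cite{Ratzer,WFD}. All of these codes are affine, that is, cosets of subspaces of $\F^n$. The efficient constructions that approach capacity~\cite{TPFV,PLW} are not. It is therefore natural to ask whether linear structure is compatible with the rates that shaping achieves.

For memoryless channels this is a classical question. Linear codes achieve the capacity of the binary symmetric channel~\cite{Elias}, but not that of a general discrete memoryless channel~\cite{Ahlswede}. For binary inputs and average error probability, their best rate is the uniform-input rate~\cite{AG}. The converse is short: each coordinate of a linear code is uniform or constant, and mutual information is subadditive over coordinates. For worst-case deletions, linear codes have rate at most $1/2$~\cite{AFC,CGHL}, while affine codes can have rate close to one~\cite{CGHL}. These results concern exceptional codewords and give no bound on the average error probability under random deletions. To our knowledge, it was not known for any $d\in(0,1)$ whether linear or affine codes achieve $C(d)$.

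The memoryless argument fails for a concrete reason. Impose the check $x_t=x_{t+1}$ at a fraction $\rho$ of the positions. Averaged over positions, the code resembles a Markov source with stay probability $(1+\rho)/2$. Its longer runs reduce the noise entropy by order $d\rho$. If the receiver could not locate the checks, the output entropy would fall by only order $\rho^2$, and $\rho$ of order $d$ would give a gain of order $d^2$. We show that the loss is instead of order $\rho^2/d$, and that no other arrangement of checks does much better.

Write $\Clin(d)$ and $\Caff(d)$ for the capacities of linear and affine codes. For all sufficiently small $d$, with absolute constants $c,K>0$, we obtain three results.
\begin{enumerate}
\item \emph{Linear codes.} We determine the order of the gain over uniform random codes (Theorems~\ref{thm:lin} and~\ref{thm:marker}):
\[
\Iu(d)+cd^3\le\Clin(d)\le\Iu(d)+Kd^3 .
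\]
In contrast with memoryless channels, the uniform-input rate is thus not the limit for linear codes.
\item \emph{Affine codes.} Arbitrary offsets change this by at most a logarithmic factor (Theorem~\ref{thm:aff}):
\[
\Caff(d)\le\Iu(d)+Kd^3\ln^{12}(1/d).
\]
\item \emph{Gap to capacity.} The difference $C(d)-\Caff(d)$ exceeds $d^2$ bits (Theorem~\ref{thm:gap}). Affine codes recover only a vanishing fraction of the shaping gain.
\end{enumerate}
The converses place no restriction on the parity-check matrix or the decoder. They are proved only for small $d$, and we do not compute the threshold.

Several ingredients have earlier sources. The splitting of mutual information in Section~\ref{sec:local}, the first-order role of run lengths, and the $d^2$ shaping gain are from~\cite{KM}; we need them for nonstationary inputs and with a smaller error term. The coarse record of the drift and the second-moment estimate adapt the methods used by Lacoin~\cite{Lacoin} for directed polymers. Jeong and Pernice~\cite{JP} related the deletion channel to polymers and used blockwise tests to prove that $\Iu(d)>0$ for all $d<1$. The new step is to combine such tests with the integrality of the Fourier coefficients of an affine code.

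Section~\ref{sec:model} fixes the model. Section~\ref{sec:local} expresses the information rate through short input windows, and Section~\ref{sec:test} bounds the output entropy. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Open problems and conclusions follow in Sections~\ref{sec:discussion} and~\ref{sec:conclusion}.

\section{Model and Affine Inputs}
\label{sec:model}

The main symbols are listed in Table~\ref{tab:notation}. Entropies and rates are in nats unless bits are specified, and $h$ is the binary entropy function. We put
\[
p=1-d,\quad \ell=\ln(1/d),\quad m=\lceil100\ell\rceil,\quad k=m-3 .
\]
The letters $c$ and $K$ denote positive absolute constants whose values may change. We always assume that $d$ is below a suitable absolute constant. The limit $n\to\infty$ is taken with $d$ fixed, and $o(n)$ terms are uniform over inputs.

\begin{table}[!t]
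\caption{Main notation}
\label{tab:notation}
\centering\footnotesize
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$\Delta_t$ & indicator that input bit $t$ is deleted\\
$s_t$ & number of survivors among the first $t$ bits\\
$\tau_j$ & input position of the $j$th survivor\\
$\Yb$, $\DD$ & padded output and its entropy deficit~\eqref{eq:D}\\
$\psi$, $b_t$ & local ambiguity and its bias at position $t$~\eqref{eq:bt}\\
$\rho_j(z)$ & indicator that $z_1=\dots=z_j$\\
$w$, $\Gamma$ & drift resolution and entropy budget~\eqref{eq:Gamma}\\
\bottomrule
\end{tabular}
\end{table}

Let $\Delta_1,\Delta_2,\dots$ be i.i.d.\ Bernoulli$(d)$ and independent of the input $X^n$. The output $Y$ lists the bits $X_t$ with $t\le n$ and $\Delta_t=0$; its length is $M=s_n$. For uniform input $U^n$, the limit $\Iu(d)=\lim_n\frac1n\I(U^n;Y)$ exists by subadditivity.

\subsection{Capacities of algebraic codes}

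\begin{definition}
The capacity $\Clin(d)$ is the supremum of the limiting rates $\frac1n\ln|V_n|$ of sequences of linear codes $V_n\subseteq\F^n$ whose average error probability tends to zero under some decoder. The capacity $\Caff(d)$ is defined in the same way for affine codes.
\end{definition}

\begin{lemma}[Reduction to mutual information]
\label{lem:coding}
Let $X^n$ be uniform on a code $V\subseteq\F^n$.
\begin{enumerate}
\item $\Clin(d)\le\limsup_n\frac1n\max_V\I(X^n;Y)$, with the maximum over linear codes. The same holds for affine codes and $\Caff(d)$.
\item For every $n$ and every linear $V$,
\[
\Clin(d)\ge\frac{\I(X^n;Y)-\ln(n+1)}{n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 is Fano's inequality. For Part~2, encode with a uniformly random linear map into $V^B$. The codewords of two distinct nonzero messages are independent and uniform on $V^B$. Let $\imath(x;y)$ be the information density of one block, set to $-\infty$ on impossible pairs, and let $I=\I(X^n;Y)$.

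The decoder accepts a nonzero message if some cutting of the received word into $B$ pieces of length at most $n$ gives $\sum_j\imath(x_j;y_j)>B(I-\epsilon)$. A transmitted nonzero message is accepted with probability tending to one as $B\to\infty$. For any other nonzero message and a fixed cutting, $\E\exp\sum_j\imath(x_j;y_j)\le1$. That message is therefore accepted with probability at most $(n+1)^Be^{-B(I-\epsilon)}$.

A union bound gives linear maps of rate $(I-\ln(n+1)-2\epsilon)/n$, up to rounding, with vanishing average error probability. A map with error probability below $1/2$ is injective.
\end{proof}

\subsection{The padded output}

Extend every input $X^n$ by independent uniform bits $X_{n+1},X_{n+2},\dots$. Let $\Yb$ consist of the first $2n$ survivors of the extended input, and define
\begin{equation}
\label{eq:D}
\DD=2n\ln2-\HH(\Yb)\ge0 .
\end{equation}
This is the relative entropy of $\Yb$ with respect to the uniform law. Given $M$, the word $\Yb$ is $Y$ followed by $2n-M$ independent uniform bits. Hence $\HH(Y)=pn\ln2-\DD+\HH(M\mid\Yb)$. Since $Y$ is a function of $(X^n,\Delta^n)$, we obtain
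\begin{multline}
\label{eq:split}
\I(X^n;Y)=n\bigl(p\ln2-h(d)\bigr)-\DD\\
+\HH(\Delta^n\mid X^n,Y)+O(\ln n).
\end{multline}

For $u\in\F^r$, let $\chi_u(z)=(-1)^{u\cdot z}$. If $Z$ is uniform on an affine subspace of $\F^r$, then
\begin{equation}
\label{eq:integral}
\E\chi_u(Z)\in\{-1,0,1\},
\end{equation}
and the value $-1$ does not occur when the subspace is linear. The vector $Z$ is uniform on $\F^r$ exactly when these means vanish for all $u\ne0$. Padding and taking coordinates preserve uniformity on an affine or linear subspace. In particular, these facts apply to every window $X_t^{t+r-1}$ of a uniform codeword, and to every window of $\Yb$ given $\Delta$.

\section{A Local Form of the Information Rate}
\label{sec:local}

We show that the last entropy in~\eqref{eq:split} is a sum of functions of windows of length $m$, up to an error of smaller order than $d^3$ per bit.

\begin{lemma}[Continuity]
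\label{lem:cont}
Let $B$ and $B'$ be bits. If the laws of the discrete pairs $(B,T)$ and $(B',T')$ are within total variation distance $\epsilon\le1/2$, then $|\HH(B\mid T)-\HH(B'\mid T')|\le2h(\epsilon)$.
\end{lemma}

\begin{proof}
Couple the pairs so that they agree on an event $E$ of probability at least $1-\epsilon$. Conditioning on $\ones_E$ gives
\begin{align*}
\HH(B\mid T)&\le h(\epsilon)+\Pr[E]\,\HH(B'\mid T',E)+\epsilon\ln2\\
&\le\HH(B'\mid T')+2h(\epsilon).
\end{align*}
The other direction is symmetric.
\end{proof}

\subsection{Locality}

For a fixed input word $x$, let $\Psi(x)=\HH(\Delta_1\mid Y)$. Given the input and $\Delta^{t-1}$, observing $Y$ is equivalent to observing the output of the suffix $X_t^n$. The chain rule therefore gives
\begin{equation}
\label{eq:chain}
\HH(\Delta^n\mid X^n,Y)=\sum_{t=1}^n\E\,\Psi(X_t^n).
\end{equation}

Let $\Pr'$ be the law of $\Delta$ conditioned on at most three deletions among the first $m$ positions. This event is the same as $\{\tau_k\le m\}$. For $z\in\F^m$, define
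\[
\psi(z)=\HH'(\Delta_1\mid Y^k),
\]
where the entropy is taken under $\Pr'$ with input $z$. Since $\Pr'[\Delta_1=1]\le2d$,
\begin{equation}
\label{eq:psi-bound}
0\le\psi(z)\le h(2d)\le3d\ell .
\end{equation}
Call $z$ \emph{repetitive} if, for some $r\in\{1,2,3\}$, the equality $z_i=z_{i+r}$ holds for at least $k/7$ consecutive indices $i$. A uniform word is repetitive with probability at most $3m2^{-k/7}\le d^9$.

\begin{lemma}[Locality]
\label{lem:local}
Let $x$ have length at least $m$, and let $z=x^m$. Then $\Psi(x)\le\psi(z)+Kd^4\ell^5$. If $z$ is not repetitive, then also $\Psi(x)\ge\psi(z)-Kd^4\ell^5$.
\end{lemma}

\begin{proof}
The laws $\Pr$ and $\Pr'$ differ by at most $(dm)^4$ in total variation. By Lemma~\ref{lem:cont}, it suffices to compare $\HH'(\Delta_1\mid Y)$ with $\HH'(\Delta_1\mid Y^k)$. The first is at most the second, which proves the upper bound. We show that they are equal when $z$ is not repetitive.

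Under $\Pr'$ and given $Y^k$, the path $\tau=(\tau_1,\dots,\tau_k)$ ranges over the embeddings of $Y^k$ in $z$, with probability proportional to $d^{\tau_k}$. Consider two such paths $\tau,\tau'$. Their offsets $\tau_j-j$ and $\tau'_j-j$ are nondecreasing and lie in $\{0,1,2,3\}$. Both offsets are therefore constant on some interval of at least $k/7$ indices. If they differed there, $z$ would be repetitive. Thus any two embeddings meet.

Draw $\tau,\tau'$ independently given $Y^k$. Exchanging their tails after the first meeting is a probability-preserving involution, as in~\cite{KMcG}. Hence $(\tau_1,\tau_k)$ has the same conditional law as $(\tau_1,\tau'_k)$, so $\tau_1$ and $\tau_k$ are independent given $Y^k$. Now $\Delta_1=\ones\{\tau_1>1\}$, and the rest of $Y$ depends on the path only through $\tau_k$. The rest of $Y$ is therefore independent of $\Delta_1$ given $Y^k$.
\end{proof}

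\subsection{The first-order term}

Let $\gamma(r)=r\ln r-(r-1)\ln(r-1)$, with $\gamma(1)=0$, and let $c_j=\gamma(j)-\gamma(j-1)$ for $j\ge2$. These are second differences of $x\ln x$, so $c_2=2\ln2$ and $0<c_j<2$. Write $\rho_j(z)=\ones\{z_1=\dots=z_j\}$.

\begin{lemma}[Run-length term]
\label{lem:first}
We have $\psi=d\sum_{j=2}^kc_j\rho_j+R$, where
\begin{equation}
\label{eq:R}
|R(z)|\le Kd^2\ell^3+Kd\ell\,\rho_{k+1}(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the length of the first run of $z$. If $r>k$, use~\eqref{eq:psi-bound} and $\gamma(k)\le\ell$.

Suppose $r\le k$, so that $\sum_{j=2}^kc_j\rho_j(z)=\gamma(r)$. Conditioning further on at most one deletion among the first $m$ positions changes $\psi(z)$ by at most $Kd^2\ell^3$, by Lemma~\ref{lem:cont}. Each single deletion then has probability $q=d/(p+md)=d+O(d^2\ell)$. The $r$ deletions in the first run all give the same word $Y^k$, whose $r$th bit differs from $z_1$. In every other outcome, $Y^k$ begins with $r$ copies of $z_1$. The conditional entropy is thus $rq\,h(1/r)=q\gamma(r)$.
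\end{proof}

For an arbitrary input, define the local bias
\begin{equation}
\label{eq:bt}
b_t=\E\psi(X_t^{t+m-1})-\E\psi(U^m).
\end{equation}

\begin{proposition}[Local form]
\label{prop:local}
Every input satisfies
\begin{equation}
\label{eq:local}
\I(X^n;Y)\le n\Iu(d)-\DD+\sum_{t=1}^nb_t+Kd^4\ell^5n+o(n).
\end{equation}
If each window $X_t^{t+m-1}$ has density at most $2$ with respect to the uniform law, then also
\begin{equation}
\label{eq:local-lb}
\I(X^n;Y)\ge n\Iu(d)-\DD+\sum_{t=1}^nb_t-Kd^4\ell^5n-o(n).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:local} to~\eqref{eq:chain}; the last $m$ terms contribute $O(m)$. The entropy in~\eqref{eq:chain} is at most $\sum_t\E\psi(X_t^{t+m-1})+Kd^4\ell^5n+O(m)$. Under the density assumption, each window is repetitive with probability at most $2d^9$, so the matching lower bound holds as well. The uniform input satisfies this assumption and has $\DD=0$. Subtract~\eqref{eq:split} for $U^n$ from~\eqref{eq:split} for $X^n$.
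\end{proof}

\section{Output Entropy and the Drift}
\label{sec:test}

To bound $\DD$ from below, we reveal the output position of each input bit to within $w$. The drift needs about $w^2/d$ input bits to change by $w$, so this side information is cheap. Throughout this section, $w\ge1$ is an integer and $L=\lfloor w^2/(1000d)\rfloor$.

\subsection{A coarse record of the drift}

For an interval $I=[\alpha,\beta]$ of integers, write $I^+=[\alpha-3w,\beta+3w]$. Call $I\subseteq[1,n]$ \emph{admissible} if $|I|+3w\le L$.

\begin{lemma}[Coarse record]
\label{lem:clock}
There is a function $G$ of $\Delta$ with $\HH(G)\le K(nd/w^2+1)$ and the following property. For each admissible $I$, it determines an event $E_I$ with $\Pr[E_I]\ge0.98$ and an output interval $O_I$ with $|O_I|\le|I|+2w$. On $E_I$:
\begin{enumerate}
\item if $t\in I$ survives, then $s_t\in O_I$;
\item if $j\in O_I$, then $\tau_j\in I^+$.
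\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le b\le\lceil n/L\rceil$, put $t_b=\max\{0,(b-2)L\}$ and
\[
o_b=\frac w2\Bigl\lfloor\frac{2(s_{t_b}-pt_b)}{w}\Bigr\rfloor .
\]
Let $E_b$ be the event that $|s_t-s_{t_b}-p(t-t_b)|\le w/2$ for all $t\in[t_b,(b+1)L]$. By Kolmogorov's maximal inequality, $\Pr[E_b^c]\le12Ld/w^2\le0.02$. On $E_b$,
\begin{equation}
\label{eq:clock}
|s_t-pt-o_b|\le w,\qquad t_b\le t\le(b+1)L .
\end{equation}

Take $G=(o_b,\ones_{E_b})_b$. We have $o_1=0$, and the integer $2(o_{b+1}-o_b)/w$ has mean absolute value at most $1+2\sqrt{Ld}/w\le2$. Its entropy is therefore bounded, which gives the bound on $\HH(G)$.

For $I=[\alpha,\beta]$, choose $b$ with $(b-1)L<\alpha\le bL$. Set $E_I=E_b$, and let $O_I$ consist of the positive integers in $[p\alpha+o_b-w,\ p\beta+o_b+w]$. Property~1 follows from~\eqref{eq:clock}. Since $3p>2$, the same inequality gives $s_{\beta+3w}\ge j$ for $j\in O_I$, and $s_{\alpha-3w}<j$ whenever $\alpha\ge3w$. This proves Property~2.
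\end{proof}

\subsection{Testing many intervals at once}

Define the entropy budget
\begin{equation}
\label{eq:Gamma}
\Gamma=\DD+\HH(G)\le\DD+K(nd/w^2+1).
\end{equation}
For $g:\F^r\to\mathbb R$, write $\|g\|^2=\E g(U^r)^2$ and
\[
S(I,g)=\E\Bigl[\ones_{E_I}\sum_{j\in O_I}g(\Yb_j^{j+r-1})\Bigr].
\]
For large $n$ and $r\le m$, all these windows lie inside $\Yb$.

\begin{proposition}[Entropy cost of local biases]
\label{prop:test}
Let $r\le m$. Let $I_1,I_2,\dots$ be admissible intervals such that each integer belongs to at most eight of the $I_i^+$. Let $g_i:\F^r\to[-1,1]$ be nonzero with $\E g_i(U^r)=0$, and suppose $S(I_i,g_i)\ge\sigma_i\ge0$. Then
\begin{equation}
\label{eq:test}
\sum_i\sigma_i\min\Bigl\{1,\frac{\sigma_i}{(|I_i|+w)\|g_i\|^2}\Bigr\}\le64\,r\,\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_i$ be the minimum in~\eqref{eq:test} divided by $32r$. For each output index $j$, set
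\[
f_j=\sum_i\lambda_i\ones_{E_{I_i}}\ones\{j\in O_{I_i}\}\,g_i .
\]
These functions are determined by $G$. By Property~2 of Lemma~\ref{lem:clock}, each sum has at most eight nonzero terms, so $|f_j|\le1/r$.

Fix $G$. Under the uniform law, windows whose starting points are congruent modulo $r$ are independent. H\"older's inequality over the $r$ classes, and $e^x\le1+x+x^2$ for $|x|\le1$, give
\begin{align*}
\ln\E\exp\sum_jf_j(U_j^{j+r-1})
&\le r\sum_j\|f_j\|^2\\
&\le16r\sum_i\lambda_i^2(|I_i|+w)\|g_i\|^2\\
&\le\tfrac12\sum_i\lambda_i\sigma_i .
\end{align*}
Apply the variational formula for relative entropy to the law of $\Yb$ given $G$, and average over $G$. We obtain
\[
2n\ln2-\HH(\Yb\mid G)\ge\sum_i\lambda_iS(I_i,g_i)-\tfrac12\sum_i\lambda_i\sigma_i .
\]
The left side is at most $\Gamma$, and the right side is at least $\frac12\sum_i\lambda_i\sigma_i$.
\end{proof}

\section{Upper Bounds for Linear and Affine Codes}
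\label{sec:upper}

By Proposition~\ref{prop:local}, it remains to bound $\sum_tb_t$ by the budget $\Gamma$. The key fact is~\eqref{eq:integral}: an affine code can produce a small average bias only through rare biases of full strength.

\subsection{Linear codes}

Let $X^n$ be uniform on a linear code. Let $N_r$ count the $t\le n$ for which $X_t^{t+r-1}$ is not uniform, and put
\[
B_j=\sum_{t=1}^n\bigl(\E\rho_j(X_t^{t+j-1})-2^{1-j}\bigr).
\]

\begin{lemma}[Cost of checks and of long runs]
\label{lem:counts}
For $1\le r\le m$ and $2\le j\le m$,
\[
N_r\le512\,rw\,\Gamma,\qquad
B_j\le512\,j\bigl(1+w2^{(1-j)/2}\bigr)\Gamma .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: cells.}
Partition $[1,n]$ into consecutive cells of length $w$, the last possibly shorter. They satisfy the assumptions of Proposition~\ref{prop:test}.

Call $g$ \emph{positive} if it is a nonnegative combination of characters $\chi_u$ with $u\ne0$. Such a function has nonnegative mean on every window of $X$, and on every window of $\Yb$ given $\Delta$. For $t$ in a cell $I$, the event that $E_I$ holds and none of the bits $t,\dots,t+r-1$ is deleted has probability at least $1/2$. On that event the input window appears intact at an index in $O_I$. Hence $S(I,g)\ge\frac12\beta(I,g)$, where
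\[
\beta(I,g)=\sum_{t\in I}\E g(X_t^{t+r-1}).
\]
Choose a positive function $g_I$ with $|g_I|\le1$ for each of any collection of cells. Then~\eqref{eq:test} gives
\begin{equation}
\label{eq:cells}
\sum_I\beta(I,g_I)\min\Bigl\{1,\frac{\beta(I,g_I)}{w\|g_I\|^2}\Bigr\}\le512\,r\,\Gamma .
\end{equation}

\emph{Step 2: nonuniform windows.}
Suppose that $N\ge1$ nonuniform windows start in a cell. For each, choose a nontrivial character with mean one, and let $g$ be the average of these $N$ characters. If $\chi_u$ was chosen $n_u$ times, then $\|g\|^2=\sum_un_u^2/N^2\ge1/N$ and
\[
\beta(I,g)\ge\sum_u\frac{n_u^2}{N}=N\|g\|^2 .
\]
Since $N\le w$, the cell contributes at least $N/w$ to~\eqref{eq:cells}. Summing gives the bound on $N_r$.

\emph{Step 3: long runs.}
Take $r=j$, $g=\rho_j-2^{1-j}$, and $\nu=2^{(1-j)/2}$. Since $\rho_j$ is the indicator of a subspace, $g$ is positive, and $\|g\|\le\nu$. Write $\beta=\beta(I,g)$.

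If $\beta\ge\nu$, use $g$ in the cell. It contributes at least $\beta\min\{1,1/(w\nu)\}$. If $0<\beta<\nu$, some window starting in the cell is nonuniform, and we use the function of Step~2. It contributes at least $1/w\ge\beta/(w\nu)$. In both cases the contribution is at least $\beta/(1+w\nu)$, and~\eqref{eq:cells} gives the bound on $B_j$.
\end{proof}

\begin{theorem}[Linear converse]
\label{thm:lin}
For all sufficiently small $d$,
\[
\Clin(d)\le\Iu(d)+Kd^3 .
\]
Moreover, every sequence of linear codes with vanishing error probability and limiting rate at least $\Iu(d)$ has $N_r\le Krd^2n+o(n)$ for each $r\le m$.
\end{theorem}

\begin{proof}
Take $w=\lceil\epsilon/d\rceil$, with $\epsilon\in(0,1)$ an absolute constant chosen below. The remainder $R$ of Lemma~\ref{lem:first} has zero bias on a uniform window. On any window, \eqref{eq:R} bounds its bias by $Kd^2\ell^3$ plus $Kd\ell$ times the nonnegative bias of $\rho_{k+1}$. Therefore
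\begin{align*}
\sum_tb_t&\le2d\sum_{j=2}^kB_j+Kd\ell B_{k+1}+Kd^2\ell^3N_m\\
&\le K(\epsilon+d\ell^4)\,\Gamma,
\end{align*}
by Lemma~\ref{lem:counts}, the convergence of $\sum_jj2^{-j/2}$, and $w2^{-k/2}\le1$. The last constant does not depend on $\epsilon$. Fix $\epsilon$ so that the coefficient of $\Gamma$ is at most $1/2$ for small $d$. Equations~\eqref{eq:local} and~\eqref{eq:Gamma} give
\[
\I(X^n;Y)\le n\Iu(d)-\tfrac12\DD+Kd^3n+o(n).
\]
Lemma~\ref{lem:coding} proves the first claim. Under the assumptions of the second, Fano's inequality forces $\Gamma\le Kd^3n+o(n)$, and Lemma~\ref{lem:counts} applies.
\end{proof}

\subsection{Affine codes}

For an affine code, nearby checks of opposite signs can cancel in a coarse test. We group the checks into clusters. Large clusters can be detected directly. In a small cluster, either the signs cancel exactly and there is no gain, or a net bias of at least one remains.

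Let $X^n$ be uniform on an affine code, and take
\begin{equation}
\label{eq:w-aff}
w=\bigl\lfloor1/(4096\,d\,m^6)\bigr\rfloor .
\end{equation}
Call $t\le n$ \emph{marked} if $X_t^{t+2m-1}$ is not uniform. Unmarked positions have $b_t=0$. Split the ordered set of marked positions into \emph{clusters} at every gap larger than $7w$. A cluster is \emph{large} if it has at least $m^2$ elements, and \emph{small} otherwise.

\begin{lemma}[Large clusters]
\label{lem:large}
The large clusters contain at most $5m(\DD+d^5n)$ positions in total.
\end{lemma}

\begin{proof}
In each large cluster, select the first position and then repeatedly select the first position at distance at least $2m$ from the previous selection. This retains at least a fraction $1/(2m)$ of the cluster. Consecutive selections in one cluster are at most $7w+2m\le9w$ apart.

Let $t_1<\dots<t_N$ be all selected positions, and let $Q$ be the number of large clusters. Then $N\ge Qm/2$, and the windows $[t_i,t_i+2m-1]$ are disjoint. Let $G'$ reveal, for each $i$, the count $s_{t_i-1}$ and whether this window contains a deletion.

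Given $G'$, the intact windows occupy known disjoint intervals of $\Yb$. Each is uniform on a proper affine subspace, so it has entropy at most $(2m-1)\ln2$. Hence
\[
2n\ln2-\HH(\Yb\mid G')\ge N(1-2dm)\ln2\ge0.6N .
\]

To bound $\HH(G')$, describe the number of deletions between successive selections. A nonnegative integer variable of mean $\mu$ has entropy at most
\[
\ln(1+\mu)+\mu\ln(1+1/\mu)\le1+4\ell+d^4\mu .
\]
The left side tends to zero with $\mu$. Within a cluster, $\mu\le9wd\to0$, so these counts and all the indicators cost at most $0.1N$. The remaining $Q$ counts have total mean at most $dn$. They cost at most
\[
Q(1+4\ell)+d^5n\le0.1N+d^5n .
\]
Thus $\DD\ge0.4N-d^5n$, and the large clusters contain at most $2mN$ positions.
\end{proof}

For a small cluster $\mathcal C$ and a nonzero $u\in\F^m$, let
\[
q_u(\mathcal C)=\sum_{t\in\mathcal C}\E\chi_u(X_t^{t+m-1}).
\]
By~\eqref{eq:integral}, this is an integer. Call $\mathcal C$ \emph{neutral} if all these integers vanish, and \emph{charged} otherwise.

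\begin{lemma}[Small clusters]
\label{lem:small}
A neutral cluster has $\sum_{t\in\mathcal C}b_t=0$. There are at most $2048\,m^3w\,\Gamma$ charged clusters.
\end{lemma}

\begin{proof}
Expanding $\psi=\sum_u\hat\psi(u)\chi_u$ gives
\[
\sum_{t\in\mathcal C}b_t=\sum_{u\ne0}\hat\psi(u)\,q_u(\mathcal C),
\]
which proves the first claim.

For a charged cluster, choose $g=\pm\chi_u$ so that $\beta:=\sum_{t\in\mathcal C}\E g(X_t^{t+m-1})\ge1$. Let $I$ be the smallest interval containing $\mathcal C$. Then $|I|\le7wm^2$, so $I$ is admissible. The intervals $I^+$ of different clusters are disjoint, and $I^+$ contains no marked position outside $\mathcal C$.

Fix $\Delta\in E_I$ and consider
\[
\sum_{j\in O_I}\E\bigl[g(\Yb_j^{j+m-1})\bigm|\Delta\bigr].
\]
Index its terms by $t=\tau_j\in I^+$. If $t$ is unmarked and at least $m$ of the bits $t,\dots,t+2m-1$ survive, its term is zero. If $t\in\mathcal C$ and all the bits $t,\dots,t+m-1$ survive, its term is present and equals $\E g(X_t^{t+m-1})$.

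The sum therefore differs from $\beta$ by at most $2Z_1+Z_2$. Here $Z_1$ counts the $t\in\mathcal C$ whose window of length $m$ contains a deletion, and $Z_2$ counts the $t\in I^+$ whose window of length $2m$ has fewer than $m$ survivors. We have
\[
\E[2Z_1+Z_2]\le2dm^3+|I^+|(4d)^m\le\tfrac14 .
\]
It follows that $S(I,g)\ge0.98-\frac14\ge\frac12$. Apply Proposition~\ref{prop:test} with $r=m$, $\sigma_i=\frac12$, and $\|g_i\|=1$. Each charged cluster contributes at least $1/(32wm^2)$ to~\eqref{eq:test}.
\end{proof}

\begin{theorem}[Affine converse]
\label{thm:aff}
For all sufficiently small $d$,
\[
\Caff(d)\le\Iu(d)+Kd^3\ln^{12}(1/d).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:psi-bound}, $b_t\le3d\ell\le dm$. Lemmas~\ref{lem:large} and~\ref{lem:small} and the choice~\eqref{eq:w-aff} give
\begin{align*}
\sum_tb_t&\le5dm^2(\DD+d^5n)+2048\,dm^6w\,\Gamma\\
&\le\tfrac12(\DD+d^5n)+\tfrac12\Gamma .
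\end{align*}
Substitute this into~\eqref{eq:local} and use~\eqref{eq:Gamma}. The terms in $\DD$ cancel, and $d/w^2\le Kd^3\ell^{12}$. Lemma~\ref{lem:coding} finishes the proof.
\end{proof}

\section{Lower Bounds and the Gap to Capacity}
\label{sec:lower}

\subsection{Sparse repetition}

We now show that the order $d^3$ in Theorem~\ref{thm:lin} is attained. Let
\[
T=\lceil A/d^2\rceil,\qquad N=\lfloor\delta dT\rfloor,
\]
where $\delta$ and $A$ are positive constants. A \emph{frame} is a uniform word of length $2NT$ subject to
\begin{equation}
\label{eq:frame}
x_{iT-1}=x_{iT},\qquad i=1,\dots,N .
\end{equation}
Thus all the checks lie in its first half.

\begin{lemma}[Hidden checks]
\label{lem:hidden}
There are absolute constants $\delta,K_1>0$ such that, for every fixed $A$ and all sufficiently small $d$, the output $Y$ of one frame and its length $M$ satisfy
\[
\DD_0:=\E[M]\ln2-\HH(Y\mid M)\le K_1 .
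\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a second moment.}
Pad $Y$ with uniform bits to a word $\tilde Y$ of length $2NT$. Let $\mathcal E(\Delta)$ be the set of $j$ such that output bits $j$ and $j+1$ come from one of the pairs~\eqref{eq:frame}. Given $\Delta$, the density of $\tilde Y$ with respect to the uniform law is
\[
Z_\Delta(y)=\prod_{j\in\mathcal E(\Delta)}\bigl(1+(-1)^{y_j+y_{j+1}}\bigr).
\]
Put $Z(y)=\E Z_\Delta(y)$. The function $Z_\Delta$ depends only on the deletions in the first half of the frame. The number of deletions in the second half is binomial, and each of its values has probability at most $K/\sqrt{dNT}$. The joint density of $(M,\tilde Y)$ is therefore at most $KZ(y)/\sqrt{dNT}$.

Also $\HH(M)\le\frac12\ln(dNT)+K$, by the maximum-entropy bound for an integer variable of given variance. Jensen's inequality now gives
\begin{align*}
\DD_0&\le\HH(M)+\ln\frac{K}{\sqrt{dNT}}+\E\ln Z(\tilde Y)\\
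&\le K+\ln\E Z(U^{2NT})^2 .
\end{align*}
The signs $(-1)^{U_j+U_{j+1}}$ are independent and uniform. For an independent copy $\Delta'$ of $\Delta$, it follows that
\begin{equation}
\label{eq:second}
\E Z(U^{2NT})^2=\E\,2^{|\mathcal E(\Delta)\cap\mathcal E(\Delta')|}.
\end{equation}

\emph{Step 2: different checks rarely coincide.}
Let $W_i$ and $W'_i$ be the numbers of deletions among the first $iT-2$ bits under $\Delta$ and $\Delta'$. An intact pair $i$ appears at output index $iT-1-W_i$.

Suppose all the $W_i$ and $W_i'$ are within $T/4$ of their means. If pair $i$ under $\Delta$ and pair $i'$ under $\Delta'$ have the same output index, then $p|i-i'|T\le T/2$, so $i=i'$. By Bernstein's inequality, the supposition fails with probability at most
\[
4N\exp\bigl(-cT/(1+dN)\bigr).
\]
For fixed $A$ and $\delta$, we have $N=O(1/d)$, whereas $T/(1+dN)$ has order $1/d^2$. The exponent in~\eqref{eq:second} is at most $N$, so this event contributes at most $1$ when $d$ is small.

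\emph{Step 3: returns of the drift difference.}
Let $D_i=W_i-W_i'$ and $D_0=0$. The increments are independent, and the bound on binomial point probabilities gives
\[
\Pr[D_i-D_j=0]\le\frac{K_0}{\sqrt{dT(i-j)}},\qquad i>j,
\]
with $K_0$ absolute. Expanding $\prod_{i=1}^N(1+\ones\{D_i=0\})$ yields
\[
\E\,2^{|\{1\le i\le N:\,D_i=0\}|}
\le\sum_{r\ge0}\Bigl(\sum_{u=1}^N\frac{K_0}{\sqrt{dTu}}\Bigr)^r .
\]
The inner sum is at most $2K_0\sqrt\delta$. For $\delta=1/(16K_0^2)$, the right side is at most $2$. Hence~\eqref{eq:second} is at most $3$.
\end{proof}

\begin{theorem}[Linear achievability]
\label{thm:marker}
For all sufficiently small $d$,
\[
\Clin(d)\ge\Iu(d)+cd^3 .
\]
\end{theorem}

\begin{proof}
Let $X^n$ be a concatenation of independent frames, so that it is uniform on a linear code. Conditioning on the output lengths of all frames shows that $\DD$ is at most $\DD_0$ times the number of frames.

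A window of length $m$ contains at most one pair~\eqref{eq:frame}. It has density at most $2$, and it is uniform if it contains no complete pair. Thus~\eqref{eq:local-lb} applies. Every $\rho_j$ has nonnegative bias, and $\rho_2$ has bias $1/2$ at the first position of each pair. By Lemma~\ref{lem:first}, each pair adds at least
\[
\tfrac12c_2d-Kmd^2\ell^3\ge\tfrac12d
\]
to $\sum_tb_t$.

Take $\delta,K_1$ from Lemma~\ref{lem:hidden} and $A=(2K_1+3)/\delta$. Each frame then contributes at least
\[
\tfrac12Nd-K_1\ge\tfrac12(\delta A-d)-K_1\ge1
\]
to $\sum_tb_t-\DD$. Its length is at most $K/d^3$. Therefore
\[
\frac1n\I(X^n;Y)\ge\Iu(d)+cd^3-Kd^4\ell^5-o(1),
\]
and Part~2 of Lemma~\ref{lem:coding} gives the result.
\end{proof}

\subsection{The gap}

That shaping gains order $d^2$ is known from~\cite{KM}. Proposition~\ref{prop:local} gives a short derivation with an explicit constant, which we include to keep the comparison self-contained. Let
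\[
a=\sum_{j\ge2}c_j(j-1)2^{1-j}\approx1.208 .
\]
The first eight terms already sum to more than $1.2$.

\begin{theorem}[Gap to capacity]
\label{thm:gap}
For all sufficiently small $d>0$,
\[
C(d)-\Caff(d)\ge\frac{a^2}{2}d^2-Kd^3\ln^{12}(1/d)>d^2\ln2 .
\]
In particular, neither linear nor affine codes achieve $C(d)$.
\end{theorem}

\begin{proof}
Let $X^n$ be the stationary symmetric Markov chain with stay probability $(1+\theta)/2$, where $\theta=ad$. By data processing,
\[
\DD\le n\Bigl(\ln2-h\Bigl(\frac{1+\theta}2\Bigr)\Bigr)\le n\Bigl(\frac{\theta^2}2+\theta^4\Bigr).
\]
Each window of length $m$ has density $1+O(d\ell)$. Thus~\eqref{eq:local-lb} applies, and by~\eqref{eq:R} the bias of $R$ is $O(d^3\ell^4)$. For $t\le n-m$, Lemma~\ref{lem:first} gives
\begin{align*}
b_t&\ge d\sum_{j=2}^kc_j2^{1-j}\bigl((1+\theta)^{j-1}-1\bigr)-Kd^3\ell^4\\
&\ge ad\theta-Kd^3\ell^4 .
\end{align*}
By~\eqref{eq:cap},
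\[
C(d)\ge\Iu(d)+\frac{a^2}2d^2-Kd^3\ell^4 .
\]
Subtract the bound of Theorem~\ref{thm:aff}, and note that $a^2/2>0.72>\ln2$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

\subsection{Markers and run-length shaping}

The source in Theorem~\ref{thm:gap} has geometric run lengths. At $d=0.01$ its stay probability is $0.5060$, close to the numerically optimized value $0.5062$ reported in~\cite{KFD}. For small $d$, even this simplest form of run-length shaping achieves a rate that no affine code can reach.

The proof of Theorem~\ref{thm:aff} uses only that each input window of length $2m$ is uniform on an affine subspace. Its bound therefore also covers fixed markers inserted into a nonlinear outer code, provided the windows of that code of length $2m$ are uniform. For linear codes, Theorems~\ref{thm:lin} and~\ref{thm:marker} identify $d^2$ as the right order for the density of repeated bits. This concerns unrestricted decoding; a decoder that synchronizes separately may need more markers.

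\subsection{Larger deletion probabilities}

We expect that $\Caff(d)<C(d)$ for every $d\in(0,1)$, but we have not proved this. Our argument uses two features of the small-$d$ regime: the useful biases are small, and the drift is slow enough to expose individual checks. Neither holds at large $d$, where a code may repeat every bit many times. It is also open whether affine codes lose a constant fraction of capacity as $d\to1$.

\subsection{Sharper asymptotics and other channels}

Three further questions remain.
\begin{enumerate}
\item Does $(\Clin(d)-\Iu(d))/d^3$ converge? The estimate in Lemma~\ref{lem:hidden} is that of a one-dimensional directed polymer at weak coupling, which suggests a connection with its free energy.
\item Is a logarithmic factor necessary in Theorem~\ref{thm:aff}? Cancellation between checks of opposite signs is the only reason it enters our proof.
\item Does the same separation hold with insertions and substitutions, and over larger fields? Section~\ref{sec:test} uses little beyond the variance of the drift, but Section~\ref{sec:local} would have to be redone.
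\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}

For small deletion probability, we determined the capacity of linear codes to be $\Iu(d)+\Theta(d^3)$ and that of affine codes to be the same up to a logarithmic factor in the last term. Both lie below the Shannon capacity by more than $d^2$ bits per channel use. The loss of synchronization hides enough parity checks to improve on uniform random codes, but too few to reproduce the gain of run-length shaping. Codes that approach capacity in this regime must be nonlinear.

\end{document}
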